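# Who wins a civil war in space? A sharp victory criterion for the Lotka–Volterra system with aggression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reaction–diffusion version of the civil war model of Affili, Dipierro, Rossi and Valdinoci. We determine exactly when the aggressor can win from every compactly supported initial state. The criterion does not involve the cost of attacking. When it holds, one explicit strategy of arbitrarily small total intensity wins from all such states. The proof also settles the equal-speed case of the classical critical competition system, left open by Alfaro and Xiao: the slower diffuser excludes the faster one. Finally, for all parameters, a winning position on one sufficiently large ball suffices to win in the whole space or in any bounded habitat containing it.

## 1. Introduction and results

Affili, Dipierro, Rossi and Valdinoci [1] introduced the system
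$$\dot u=u(1-u-v)-cau,\qquad \dot v=\rho v(1-u-v)-au .$$
The aggressor $u$ attacks the defender $v$ with intensity $a(t)\ge0$, at relative cost $c>0$. The attack stops when $v=0$. They computed the set $\mathcal V\subset[0,1]^2$ of states from which some strategy drives $v$ to zero in finite time. For all parameters, a sufficiently weak aggressor cannot win.

They proposed the reaction–diffusion version for future work [1, Chapter 2]. With the same stopping rule it is the free boundary problem
$$
\begin{cases}u_t=\Delta u+uh-cA,\\ v_t=d\Delta v+\rho vh-A,\end{cases}
\qquad h=1-u-v,\qquad A=a\,u\,\mathbf 1_{\{v>0\}},\tag{1}
$$
with $c,d,\rho>0$. The habitat $\Omega$ is $\mathbb R^n$, $n\ge1$, or a smooth bounded connected domain with Neumann conditions. Initial data are measurable with values in $[0,1]$. They are *localized* if they have compact support and $u_0\not\equiv0$.

A *strategy* is a measurable $a(x,t)\ge0$ that is bounded on bounded time intervals. It *conquers* if, on every bounded set, $v$ vanishes from some time on. It *exterminates* if $v(\cdot,T)\equiv0$ for some $T$.

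**Previous results.** I know of none for (1) with $a\not\equiv0$. For $a\equiv0$, (1) is the critical competition system, and the two Fisher–KPP speeds are $2$ and $2\sqrt{d\rho}$. Alfaro and Xiao [2] proved on the line that the species with strictly larger speed excludes the other. Shu and Xiao [8] extended this to many species, again with one strictly fastest. They also describe related higher-dimensional results of Cai, Ma and Xiao. Alfaro and Xiao explicitly left open the case $d\rho=1$, $d\ne1$ [2, Section 2].

**New results.** Consider the condition
$$d\rho\le1\quad\text{and}\quad(d,\rho)\ne(1,1),\tag{$\star$}$$
and, for any $M>0$, the strategy
$$a_M(t)=\frac{M}{(e+t)\log^2(e+t)},\qquad\text{for which }\int_0^\infty a_M\,dt=M .$$

**Theorem 1 (victory criterion).** *Let $\Omega=\mathbb R^n$, and let $c,M>0$ be arbitrary.*

*(a) If $(\star)$ holds, $a_M$ conquers from every localized datum. Moreover $\|v(t)\|_\infty=O(t^{-\eta})$ for some $\eta>0$. For every $\sigma<2$, we have $v=0$ on $\{|x|\le\sigma t\}$ for large $t$, and $u\to1$ uniformly there.*

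*(b) If $(\star)$ holds and $d<1$, then $a_M$ exterminates from every localized datum. If $d\ge1$, no strategy exterminates from a localized datum with $\operatorname{supp}v_0\not\subset\operatorname{conv}(\operatorname{supp}u_0)$.*

*(c) If $(\star)$ fails, there are localized data such that, under every strategy, $\liminf_{t\to\infty}\int_Qv>0$ for every unit cube $Q$.*

Thus conquest is possible from all localized data if and only if $(\star)$ holds. Extermination is possible from all of them if and only if $d<1$ and $d\rho\le1$.

**Theorem 2 (equal speeds, no attack).** *Let $\Omega=\mathbb R^n$, $a\equiv0$, $d\rho=1$ and $d>1$. For every localized datum, $\|v(t)\|_\infty=O(t^{-\eta})$ for some $\eta>0$. Also $u\to1$ uniformly on $\{|x|\le2t-k\log t\}$ for every $k>(n+2)/2$.*

When $a\equiv0$, exchanging the species and rescaling replaces $(d,\rho)$ by $(1/d,1/\rho)$. So at equal speeds the slower diffuser always wins, which answers the question in [2]. In particular, suppose $d\rho=1$, $d<1$ and $v_0\not\equiv0$. Then $u$ dies out if it never attacks, but exterminates $v$ by using $a_M$, however small $M$ is.

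The next theorem holds for all parameters and allows the defender to occupy everything outside a ball. Let $\mathcal V_M$ be the victory set of the ODE for strategies $0\le a\le M$. By [1], $\mathcal V=\bigcup_M\mathcal V_M$.

**Theorem 3 (one stronghold suffices).** *Let $M>0$ and $(p,q)\in\mathcal V_M$. There is $R$, independent of $\Omega$, with the following property. If $B_R\subset\Omega$, a single strategy $0\le a(x,t)\le M$ wins from all data with $u_0\ge p$ and $v_0\le q$ on $B_R$:*

- *if $\Omega=\mathbb R^n$, then $v=0$ on $\{|x|\le\sigma t\}$ for some $\sigma>0$ and all large $t$;*
- *if $\Omega$ is bounded, the strategy exterminates.*

The last theorem shows that, in general, $\mathcal V$ cannot be enlarged here and constant strategies do not suffice.

**Theorem 4.** *Let $\Omega=\mathbb R^n$.*

*(a) Let $d=1$ and $\rho\ge1$. If $v_0\not\equiv0$ and $(u_0,v_0)(x)\notin\mathcal V$ for all $x$, then under every strategy $v>0$ for all $t>0$.*

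*(b) Let $c\ge c_0(d,\rho)$. If $(u_0,v_0)=(0,1)$ on $\{x_1>0\}$, then under every constant strategy $v>0$ on $\{x_1>2\}$ for all time.*

When $(\star)$ fails, these results do not classify every individual datum.

## 2. Tools

Throughout, $N=(n+2)/2$, $\langle x\rangle=\sqrt{1+|x|^2}$, and $C$ denotes positive constants. We use Kato's inequality: if $w_t-\delta\Delta w\le f$ with $f\in L^1_{\rm loc}$, then $(w_+)_t-\delta\Delta w_+\le f\mathbf 1_{\{w>0\}}$.

Solutions take values in $[0,1]^2$, are continuous in time into $L^1_{\rm loc}$, and lie in $W^{2,1}_{p,\rm loc}$ for $t>0$ and all $p<\infty$. A *lower pair* is a $[0,1]^2$-valued pair, continuous for $t>0$, that satisfies (1) in distributions with $\le$ in the first equation and $\ge$ in the second. An *upper pair* satisfies the reverse inequalities.

**Lemma 1.** *Let $(u,v)$ be a lower pair and $(\tilde u,\tilde v)$ an upper pair. Put $w_1=(u-\tilde u)_+$ and $w_2=(\tilde v-v)_+$. Then*
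$$(w_1+cw_2)_t-\Delta(w_1+cd\,w_2)\le C(w_1+cw_2),\tag{2}$$
*with $C$ independent of $a$. Hence the order $u\le\tilde u$, $v\ge\tilde v$ is preserved in time. This also holds in a bounded space-time region if the order is strict on its lateral boundary. Every datum and strategy give a unique global solution of (1).*

*Proof.* We have $uh-\tilde u\tilde h\le w_1+w_2$ on $\{w_1>0\}$, and $\tilde v\tilde h-vh\le w_1+w_2$ on $\{w_2>0\}$. After applying Kato's inequality, the attack terms contribute
$$c(A-\tilde A)\big(\mathbf 1_{\{w_2>0\}}-\mathbf 1_{\{w_1>0\}}\big).$$
If $w_2>0=w_1$, then $\tilde v>0$ and $u\le\tilde u$, so $A\le\tilde A$. If $w_1>0=w_2$, then $u>\tilde u$ and $v\ge\tilde v$, so $A\ge\tilde A$. The contribution is therefore nonpositive, which proves (2).

Test (2) with $e^{-\langle x\rangle}$ on $\mathbb R^n$, or with $1$ under Neumann conditions. Gronwall's lemma gives comparison and uniqueness. Near a boundary where the order is strict, the $w_i$ vanish and can be extended by zero.

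For existence, replace $\mathbf 1_{\{v>0\}}$ by $\min(v/\varepsilon,1)$. The square $[0,1]^2$ is invariant, and $L^p$ estimates give a limit as $\varepsilon\to0$. In the limit $A=au$ on $\{v>0\}$. On $\{v=0\}$ we have $v_t=\Delta v=0$ almost everywhere, so the equation forces $A=0$ there. ∎

**Lemma 2.** *Let $\phi,\psi\ge0$ belong to $W^{2,1}_{\infty,\rm loc}$, and put $U=1-\psi-\phi$. Suppose*
$$
\begin{aligned}
U_t-\Delta U&\le U\big(\psi-ca\mathbf 1_{\{\phi>0\}}\big)&&\text{where }U>0,\\
\phi_t-d\Delta\phi&\ge\rho\psi\phi-aU_+\mathbf 1_{\{\phi>0\}}&&\text{where }\phi<1 .
\end{aligned}\tag{3}
$$
*Then $(U_+,\min(\phi,1))$ is a lower pair.*

*Proof.* For this pair $0\le h\le\psi$, with $h=\psi$ where $U>0$. The pair equals $(0,1)$ where $\phi\ge1$. Apply Kato's inequality to $U$ and to $1-\phi$. ∎

The next lemma collects three standard scalar barriers.

**Lemma 3.**

*(i) Let $(u,v)$ solve (1). If $au\ge m>0$ and $v\le m/(1+\rho+2nd)$ on $B_1(x)\times(t-1,t)$, then $v(x,t)=0$.*

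*(ii) Let $0\le\sigma<2$ and $0<\gamma<1-\sigma^2/4$. There are $R,\kappa,C>0$ such that the following holds for every unit vector $\mathbf e$. Suppose $w\ge0$ satisfies $w_s\ge\Delta w+(1-\kappa-w)w$ for $|x-x_0-\sigma s\mathbf e|<R$, $0<s<S$, and $w(\cdot,0)\ge\delta$ on $B_R(x_0)$. Then*
$$w(x_0+\sigma S\mathbf e,S)\ge C^{-1}\min(\delta e^{\gamma S},1).$$

*(iii) Let $\kappa>0$ and $m\ge0$. Suppose $g\le1$ and $g_t-\Delta g+\kappa g\le m$ on $\{|x'-x|_\infty<L\}\times(t-L,t)$. Then*
$$g(x,t)\le m/\kappa+e^{-\kappa L}+n/\cosh(\sqrt\kappa L).$$

*Proof.* (i) Put $z(x',s)=m(|x'-x|^2+t-s)/(1+\rho+2nd)$. Then $v\le z$ on the parabolic boundary, and $(\partial_s-d\Delta)(v-z)\le0$ where $v>z$. Hence $v(x,t)\le z(x,t)=0$.

(ii) Let $(\lambda_R,\varphi_R)$ be the principal Dirichlet eigenpair of $B_R$. Choose $R,\kappa$ with $\gamma+\sigma^2/4+\lambda_R\le1-2\kappa$. Normalize $\varphi=e^{-\sigma\mathbf e\cdot x/2}\varphi_R$ to have maximum $1$. Then $\min(\delta e^{\gamma s},\kappa)\,\varphi(x-x_0-\sigma s\mathbf e)$ is a subsolution.

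(iii) Compare $g(x',s)$ with
$$\frac m\kappa+e^{-\kappa(s-t+L)}+\sum_i\frac{\cosh(\sqrt\kappa(x_i'-x_i))}{\cosh(\sqrt\kappa L)}.\qquad∎$$

We cite two results on solutions $0\le V\le1$ of the Fisher–KPP equation $V_t=d\Delta V+\rho V(1-V)$ in $\mathbb R^n$.

- **(AW)** If $V(\cdot,0)\not\equiv0$, then $V\to1$ uniformly on $\{|x|\le\sigma t\}$ for every $\sigma<2\sqrt{d\rho}$ (Aronson–Weinberger [3]).
- **(G)** If $d\rho=1$ and $V(\cdot,0)$ has compact support, then $V\to0$ uniformly on $\{|x|\ge2t-k\log t\}$ for every $k<dN$.

For $d=\rho=1$, (G) is due to Gärtner [6]; see also [7, Theorem 1.1]. The general case follows by using the variables $(x/d,t/d)$. Note that $v\le V$ if they have the same initial datum.

## 3. The aggressor encircles the defender

In this section $(\star)$ holds and the datum is localized. Either $a=a_M$, or $a\equiv0$ and $d\rho=1<d$. Take the origin at a Lebesgue point of $u_0$ with $u_0(0)>0$, and let both supports lie in $B_{R_0}$. Write
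$$y=|x|-2t,\qquad \Lambda=\frac{|x|^2}{4t}-t=y+\frac{y^2}{4t}.$$

**Proposition 4.** *There is $k_1>N$ such that, for each $k\in(N,k_1)$, there is $\varepsilon\in(0,1)$ with the following property. With $r(t)=2t-k\log t$, for all large $t$,*
$$v\le t^{-\varepsilon}\ \text{ on }\{|x|\ge r(t)\},\qquad u\ge1-t^{-\varepsilon}\ \text{ on }\{|x|=r(t)\}.$$

### Step 1. The tail of $u$

We claim that
$$u(x,t)\ge C^{-1}t^{-N}e^{-\Lambda}\qquad\text{for }y\ge0,\ t\ge1.\tag{4}$$
The proof is a Brownian bridge estimate in the spirit of Bramson [4].

Since $d\rho\le1$, exponential supersolutions and the bound $u+v\le2$ give
$$u+v\le Ce^{-\mu(x\cdot\mathbf e-2t)},\qquad\mu=\min(1,\sqrt{\rho/d}),$$
for every unit vector $\mathbf e$.

Fix $x$ with $|x|\ge2t$ and put $\mathbf e=x/|x|$. Use the Feynman–Kac formula for $u$, whose potential is at least $1-(u+v)-ca$. Keep only starting points $z\in B_1$ with $z\cdot\mathbf e\ge0$. The mass of $u_0$ on this half-ball is bounded below uniformly in $\mathbf e$, and $|x-z|^2\le|x|^2+1$ there.

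The bridge $X$ from $z$ to $x$ satisfies $X_s\cdot\mathbf e\ge2s+\beta_s$. Here $\beta$ is a one-dimensional bridge from $0$ to $0$ on $[0,t]$, for the generator $\partial^2$. Since $a$ is integrable,
$$u(x,t)\ge C^{-1}t^{-n/2}e^{-\Lambda}\;\mathbb E\exp\Big(-C\int_0^te^{-\mu\beta_s}ds\Big).$$

The Dirichlet heat kernel of the half-line, started at $1$, is
$$q_s(z)=(4\pi s)^{-1/2}e^{-(z-1)^2/4s}(1-e^{-z/s}).$$
It satisfies $q_s(z)\le Czs^{-3/2}$ and $\int_0^\infty q_s(z)\,ds=\min(1,z)$. Also $q_t(1)\ge C^{-1}t^{-3/2}$ for $t\ge1$.

The event $E=\{\min\beta>-1\}$ has probability $1-e^{-1/t}\ge1/(2t)$. By the symmetry $s\leftrightarrow t-s$,
$$\mathbb E\Big[\int_0^te^{-\mu\beta_s}ds\,\Big|\,E\Big]=\frac{2e^\mu}{q_t(1)}\int_0^{t/2}\!\!\int_0^\infty q_s(z)\,q_{t-s}(z)\,e^{-\mu z}\,dz\,ds\le C .$$
Jensen's inequality conditional on $E$ now gives (4).

### Step 2. If $d<1$, the attack cuts off the tail of $v$

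Let $d<1$. We claim that, for some $K$,
$$v=0\qquad\text{for }y\ge K\log t\text{ and large }t.\tag{5}$$
Since $\rho\le1/d$, there is $\theta>1$ such that, for $t\ge1$ and large $y$,
$$v\le C\exp\Big(\rho t-\frac{(|x|-R_0)^2}{4dt}\Big)\le C\exp\Big(-\frac{(1-R_0/y)^2}{d}\Lambda\Big)\le Ce^{-\theta\Lambda}.$$
By (4), $au\ge C^{-1}t^{-N-2}e^{-\Lambda}$. On $B_1(x)\times(t-1,t)$, the quantity $\Lambda$ varies by a factor $1+o(1)$ as $y,t\to\infty$. Since $\Lambda\ge y$, Lemma 3(i) applies when $y\ge K\log t$ with $K$ large. This proves (5).

### Step 3. The front of $v$ lags behind

We claim that, for some $k_1>N$ and $\varepsilon>0$,
$$v\le t^{-\varepsilon}\qquad\text{for }y\ge-k_1\log t\text{ and large }t.\tag{6}$$
If $d<1$, we claim this for *all* $k_1,\varepsilon>0$.

*Case $d\rho<1$.* The linear bound shows that $v$ is exponentially small in this region.

*Case $d\rho=1$, $d<1$.* The cutoff (5) slows the front, by the mechanism found by Brunet and Derrida [5]. Fix $K'\ge K$, a unit vector $\mathbf e$ and a large $T$. Put $L=K'\log T$ and $z=x\cdot\mathbf e-2t$. The function
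$$W=e^{-z/d}\Big(e^{-L/d}+2e^{L/d}\,e^{-d(t-T+\sqrt T)/L^2}\cos\frac zL\Big)$$
solves $W_t=d\Delta W+\rho W$.

Consider the slab $|z|\le L$, $T-\sqrt T\le t\le T$. Since $\cos1>1/2$, we have $W\ge1$ at the initial time and at $z=-L$. At $z=L$ we have $v=0$ by (5). Thus $v\le W$ in the slab. At time $T$, for $-L/2\le z\le L$,
$$v\le e^{-L/(2d)}+2e^{3L/(2d)-d\sqrt T/L^2}\le2T^{-K'/(2d)}.$$
Since $K'$ and $\mathbf e$ are arbitrary, this and (5) prove the claim.

*Case $d\rho=1$, $d>1$.* Fix $N<k_1<k_2<dN$, and let $V$ be the Fisher–KPP solution with datum $v_0$. Suppose that, for arbitrarily large $t$, we have $V(x,t)>t^{-\varepsilon}$ at some point with $y\ge-k_1\log t$.

Since $\nabla V$ is bounded for $t\ge1$, it follows that $V(\cdot,t+1)\ge C^{-1}t^{-(n+1)\varepsilon}$ on a ball of any fixed radius around $x$. Lemma 3(ii), rescaled and with $\sigma=0$, gives $V(x,t')\ge C^{-1}$ at the time
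$$t'=t+1+C'\varepsilon\log t,$$
where $C'$ is independent of $\varepsilon$. If $k_1+2C'\varepsilon<k_2$, then $|x|\ge2t'-k_2\log t'$ for large $t$. This contradicts (G). Since $v\le V$, (6) follows.

### Step 4. The aggressor fills the gap

Fix $N<k'<k<k''<k_1$. Since $(1-\sigma^2/4)/(2-\sigma)\to1$ as $\sigma\uparrow2$, we can choose $\sigma,\gamma$ in Lemma 3(ii) with $\gamma/(2-\sigma)\ge N/k'$. Let $R,\kappa$ be the corresponding constants.

Let $x=(2t-\ell)\mathbf e$ with $0\le\ell\le k''\log t$. Put
$$S=\frac{\ell+R}{2-\sigma},\qquad x_0=\big(2(t-S)+R\big)\mathbf e,$$
so that $x=x_0+\sigma S\mathbf e$. By (4), $u(\cdot,t-S)\ge C^{-1}t^{-N}$ on $B_R(x_0)$. In the tube of Lemma 3(ii) we have $y\ge-\ell-R$. So (6) gives $v+ca\le\kappa$ there for large $t$. Hence
$$u(x,t)\ge C^{-1}\min\big(1,\ t^{-N}e^{N\ell/k'}\big),\qquad0\le\ell\le k''\log t.\tag{7}$$

In particular $u\ge\kappa_1>0$ on the shell $k'\log t\le\ell\le k''\log t$. On this shell $g=1-u$ satisfies
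$$g_t-\Delta g+\kappa_1g\le v+ca\le Ct^{-\min(\varepsilon,1)}.$$
Apply Lemma 3(iii) at $|x|=r(t)$, with $L$ a small multiple of $\log t$. After decreasing $\varepsilon$, Proposition 4 follows. ∎

## 4. Proofs of Theorem 2 and Theorem 1(a),(b)

### Decay inside the sphere

Put $D=\max(1,d)$ and $\eta_0=n\min(1,d)/(2D)$. Consider the Gaussian
$$\Gamma(x,t)=t^{-\eta_0}e^{-|x|^2/(4Dt)},$$
which for $n=1$ appears in [2]. For both $\delta=1$ and $\delta=d$,
$$\frac{\Gamma_t-\delta\Delta\Gamma}{\Gamma}=\frac1t\Big(\frac{n\delta}{2D}-\eta_0\Big)+\frac{|x|^2}{4Dt^2}\Big(1-\frac\delta D\Big)\ge0 .$$

Proposition 4 gives only polynomially small boundary values, so we need a fatter tail. Fix $0<\eta<\min(\eta_0,\varepsilon/2)$ and set
$$\phi_0(x,t)=\int_0^\infty s^{\eta_0-\eta-1}\,\Gamma(x,t+s)\,ds .$$
This is a supersolution of both heat equations, and $\phi_0\le Ct^{-\eta}$. Restricting the integral to $t^2\le s\le2t^2$ shows that $\phi_0\ge C^{-1}t^{-2\eta}>t^{-\varepsilon}$ on $\{|x|\le2t\}$ for large $t$.

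Let $\psi=2ca(t)$. Choose $t_0>1$ so large that, for $t\ge t_0$, this lower bound and Proposition 4 hold, and
$$-\psi'\le\min(\rho,\tfrac12)\,\psi(1-\psi).$$
Put
$$\phi=K_0\exp\Big(\rho\int_{t_0}^t\psi\Big)\phi_0,$$
with $K_0\ge1$ chosen so that $\phi(\cdot,t_0)\ge1$ on $\{|x|\le r(t_0)\}$.

Then $\phi_t-\delta\Delta\phi\ge\rho\psi\phi$ for $\delta=1,d$. Where $U=1-\psi-\phi$ is positive, we have $-\psi'\le\psi(\rho\phi+U/2)$. Therefore
$$U_t-\Delta U\le-\psi'-\rho\psi\phi\le U\psi/2=U(\psi-ca).$$
So (3) holds. Proposition 4 gives strict order on $|x|=r(t)$. Since $\psi$ is integrable, Lemmas 1 and 2 yield, for large $t$,
$$v\le Ct^{-\eta}\ \text{ on }\mathbb R^n,\qquad1-u\le Ct^{-\eta}\ \text{ on }\{|x|\le r(t)\}.\tag{8}$$
As $k$ can be arbitrarily close to $N$, this proves **Theorem 2**.

### Conquest

Now let $a=a_M$. Fix $\sigma<2$, a large $T$ and $|x_0|\le\sigma T$. Put $\tau=T^{1-\eta/2}$. The closure of the cylinder $B_{\sqrt\tau}(x_0)\times(T-\tau,T)$ lies in $\{|x|<r(t)\}$. By (8), $\max(v,1-u)<m:=C'T^{-\eta}$ there, for a suitable $C'$. Take
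$$\phi=\frac m\tau\big(|x-x_0|^2+T-t\big),\qquad\psi=2ca(T).$$

In the cylinder, $a(T)\le a\le\frac32a(T)$, $U\ge\frac12$ and $0<\phi\le2m$. Since $m/\tau=C'T^{-1-\eta/2}$, the quantities $U_t-\Delta U$, $\phi_t-d\Delta\phi$ and $\rho\psi\phi$ are all $o(a(T))$. On the other hand,
$$U(\psi-ca)\ge ca(T)/4,\qquad aU\ge a(T)/2.$$
So (3) holds. On the parabolic boundary $\phi\ge m$. Hence $v(x_0,T)\le\phi(x_0,T)=0$. Together with (8), this proves **Theorem 1(a)**.

### Extermination when $d<1$

By (4), (7) and (8), $u\ge t^{-C}$ on $\{y\le(K+1)\log t\}$ for large $t$. Since (6) holds with every $\varepsilon$, Lemma 3(i) and (5) give $v=0$ on $\{|x|\ge r(t)\}$ for large $t$.

Thus $v$ eventually has compact support. By (8) it eventually satisfies $v_t\le d\Delta v+v/(16d)$ in all of $\mathbb R^n$. Consequently
$$v\le C\exp\Big(-\frac{|x|-t/2}{4d}\Big).$$
Lemma 3(i) now gives $v=0$ on $\{t\le|x|\le r(t)\}$ for large $t$. Part (a) covers $\{|x|\le t\}$.

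### No extermination when $d\ge1$

Choose $\mathbf e$ so that $x\cdot\mathbf e$ has a strictly larger maximum on $\operatorname{supp}v_0$ than on $\operatorname{supp}u_0$. Solutions have Gaussian decay, so we may test with $E_\lambda=e^{\lambda x\cdot\mathbf e}$.

The inequality $u_t\le\Delta u+u-cA$ gives
$$c\int_0^T\!\!\int AE_\lambda\, e^{-(1+\lambda^2)t}\le\int u_0E_\lambda .$$
The inequality $v_t\ge d\Delta v-\rho v-A$ and the assumption $d\ge1$ then give
$$e^{(\rho-d\lambda^2)T}\int v(T)E_\lambda\ge\int v_0E_\lambda-\frac{e^{(1+\rho)T}}c\int u_0E_\lambda .$$
The right side is positive for large $\lambda$. This completes **Theorem 1(b)**. ∎

## 5. Proof of Theorem 1(c)

### The case $d=\rho=1$

Take a localized datum with $u_0\le cv_0/2$. We have $(\partial_t-\Delta-h)(v-2u/c)=A\ge0$, so $u\le cv/2$ for all time.

The function $z=v-u/c$ solves $z_t=\Delta z+hz$, and $u+v\le(2+c)z$. Hence $(2+c)z$ is a supersolution of the Fisher–KPP equation. By (AW), $\liminf v\ge1/(2+c)$ locally uniformly.

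### The case $d\rho>1$

Fix any compactly supported $v_0\not\equiv0$ and any $R_0$. Let $u_0\le\varepsilon\mathbf 1_{B_{R_0}}$, with $\varepsilon\le1$ to be chosen last. All constants below are independent of $\varepsilon$ and of the strategy, and $\alpha$ denotes small positive constants.

Fix $2<\sigma_1<\sigma_2<2\sqrt{d\rho}$. We have
$$u\le\min\big(1,\ \varepsilon e^{t},\ e^{R_0+2t-|x|}\big).\tag{9}$$
Let $V$ be the Fisher–KPP solution that equals $v$ at time $t$. Applying (2) to the solutions $(u,v)$ and $(0,V)$ gives
$$\int(V-v)(t+s)\,\varpi\le Ce^{Cs}\int u(t)\,\varpi,\qquad\text{for }\varpi=1\text{ or }\varpi=e^{-\langle\,\cdot\,-x\rangle}.\tag{10}$$

Put $v_*=1/(1+\rho c)$ and $\delta=(1-v_*)/4$. Let $Q(x)$ be the unit cube centred at $x$. Call $(x,t)$ *held* if $\int_{Q(x)}(1-v(t))\le\delta$. It suffices to show that, for large $t$, all points with $|x|\le\sigma_2t$ are held.

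**Step 1. The outer shell stays held.** If $(x,t)$ is held, then $V(t+1)\ge C^{-1}$ on $B_1(x)$. By (AW) there is a fixed $\tau$ such that $V(t+\tau)\ge1-\delta/2$ on $B_{\sigma_2\tau+\sqrt n}(x)$.

If also $|x|\ge\sigma_1t$, then (9) gives $\int u(t)e^{-\langle\cdot-x\rangle}\le Ce^{-\alpha t}$. So by (10), for $t\ge T_0$, the point $(x',t+\tau)$ is held whenever $|x'-x|\le\sigma_2\tau$.

Suppose that, for some $T\ge T_0$,
$$(x,t)\text{ is held whenever }|x|\le\sigma_2t,\ T\le t\le T+\tau .\tag{11}$$
Following the rays $x/t=\text{const}$, we conclude that $(x,t)$ is held whenever $\sigma_1t\le|x|\le\sigma_2t$ and $t\ge T$.

**Step 2. An entropy that no attack can increase.** We truncate the classical Lotka–Volterra entropy, which was used for $a\equiv0$ in [8]. Define
$$F(1)=0,\qquad F'(v)=-\min\Big(c,\frac{1-v}{\rho v}\Big).$$
Then $F$ is convex, $C^{1,1}$, and comparable to $(1-v)^2$ on $[0,1]$. We compute
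$$
\begin{aligned}
(u+F(v))_t-\Delta(u+dF(v))&=-dF''|\nabla v|^2+h(u+\rho vF')-A(c+F')\\
&\le-\mathcal D+u\mathbf 1_{\{v\le v_*\}},
\end{aligned}
$$
where
$$\mathcal D=\Big(h^2+\frac d\rho|\nabla v|^2\Big)\mathbf 1_{\{v>v_*\}}.$$
Indeed $c+F'\ge0$, and $u+\rho vF'=-h$ for $v>v_*$. For $v\le v_*$ the middle term is $h(u-\rho cv)$. This is at most $u$ if $h\ge0$. It is negative if $h<0$, because then $u>1-v\ge\rho cv$.

On a held cube $Q$, the function $\big(\frac{1+v_*}2-\max(v,v_*)\big)_+$ vanishes on at least half of $Q$. Poincaré's inequality and the identity $1-v=h+u$ give
$$|Q\cap\{v\le v_*\}|\le C\int_Q\mathcal D,\qquad\int_QF(v)\le C\int_Q(\mathcal D+u).\tag{12}$$

Let $W$ be smooth, positive and nonincreasing, with $W(s)=1$ for $s\le0$ and $W(s)=e^{-s}$ for $s\ge1$. For $0<\lambda\le1$ put
$$\omega=W\big(\lambda(|x|-\sigma_1t)\big),\qquad H(t)=\int\omega\,(u+F(v))\,dx .$$
For $t\ge1$, with $C$ independent of $\lambda$,
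$$H'\le\int\omega\Big(C\lambda(u+F(v))\mathbf 1_{\{|x|\ge\sigma_1t\}}-\mathcal D+u\mathbf 1_{\{v\le v_*\}}\Big).$$

Suppose that all points with $|x|\le\sigma_2t$ are held and that $\|u(t)\|_\infty\le\kappa$. Tile $\mathbb R^n$ by unit cubes. On each cube, $\omega$ varies by a factor bounded independently of $\lambda$.

Fix $\lambda$ and $\kappa$ small. On cubes centred in $\{|x|\le\sigma_2t\}$, (12) lets $-\mathcal D$ absorb the positive terms, apart from $C\int_{|x|\ge\sigma_1t-\sqrt n}u$. The other cubes contribute at most $C\int_{|x|\ge\sigma_2t-\sqrt n}\omega$. Both remainders are exponentially small, so
$$H'(t)\le Ce^{-\alpha t}.\tag{13}$$

**Step 3. Closing the argument.** Choose $\theta>0$ small and enlarge $T_0$ so that, for $t\ge T_0$, the bound $H(t)\le\theta$ has two consequences:

- all points with $|x|\le\sigma_1t$ are held, since $F(v)\ge C^{-1}(1-v)^2$;
- $\int u(t)\le2\theta$ by (9), and hence $\|u(t+1)\|_\infty\le\kappa$.

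Now let $V$ start from $v_0$ at time $0$. By (AW) and Lemma 3(iii), rescaled and with $L$ a small multiple of $t$, we have $1-V\le Ce^{-\alpha t}$ on $\{|x|\le\sigma_2t+\sqrt n\}$.

Choose $T\ge T_0$ so large that this bound is at most $\delta/2$ for $t\ge T$, that $\int\omega F(V)\le\theta/4$ at time $T$, and that the right side of (13) has integral at most $\theta/4$ over $(T,\infty)$.

Finally choose $\varepsilon$ small. By (9) and (10), for every strategy, (11) holds, $H(T)\le\theta/2$, and $u\le\kappa$ up to time $T+1$.

As long as $H\le\theta$ after time $T$, Step 1 and the two consequences above make (13) valid. So $H\le3\theta/4$. By continuity this persists for all $t\ge T$, and all points with $|x|\le\sigma_2t$ are held. ∎

## 6. Proof of Theorem 3

**Step 1. An advancing barrier.** Put $\ell^2=d/(4\rho)$, and let $\mu>0$ be small. Define a $C^{1,1}$ function $\Phi$ by $\Phi=0$ on $(-\infty,0]$ and
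$$\Phi''=2\mu\ \text{ on }(0,\ell),\qquad\Phi''=-\mu\ \text{ on }(\ell,2\ell),\qquad\Phi''=-\mu^2\ell^2/4\ \text{ on }(2\ell,L).$$
Here $L$ is the first point where $\Phi=1$. It exists because $\Phi'(2\ell)=\mu\ell$. Extend $\Phi$ beyond $L$ with $\Phi\ge1$. Write $b=\Phi(2\ell)=\frac52\mu\ell^2$.

Let $0\le\Psi\le1$ be smooth, equal to $1$ on $(-\infty,\ell]$ and to $0$ on $[2\ell,\infty)$. For small $\varepsilon>0$, small $s\ge0$ and large $R_1$, set
$$\xi=\varepsilon|x|-R_1-\varepsilon^2st,\qquad\phi=\Phi(\xi),\qquad\psi=\varepsilon^2\Psi(\xi),\qquad a=\frac{\varepsilon^2}{2c}\mathbf 1_{\{\xi<\ell\}}.\tag{14}$$

For $\xi<0$, (3) is immediate. For $0<\xi<L$, divide (3) by $\varepsilon^2$. Up to errors $O(s+R_1^{-1}+\varepsilon^2)$, it becomes
$$\Phi''\le U_+\big(\Psi-\tfrac12\mathbf 1_{\{\xi<\ell\}}\big),\qquad d\Phi''+\rho\Psi\Phi\le\frac{U_+}{2c}\mathbf 1_{\{\xi<\ell\}}.$$
Both inequalities hold with a positive margin:

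- on $(0,\ell)$, because $U\ge\frac12$ and $\mu$ is small;
- on $(\ell,2\ell)$, because $\Phi''=-\mu$ and $\rho\Phi\le\frac58d\mu$;
- on $(2\ell,L)$, because $\Phi''$ is a negative constant and $\Psi=0$.

We also take $\mu$ so small that the constant strategy $M$ wins for the ODE from $(1-2b,2b)$. This is possible because $u\ge\frac12e^{-1-cM}$ for $t\le1$, while $\dot v\le\rho v-Mu$ until $v$ vanishes.

Now fix $\varepsilon$ and $R_1$ so that the errors are below the margin for all small $s\ge0$, and $\varepsilon^2\le\min(\mu\ell^2,2cM)$. Then (14) gives a lower pair, with $a\le M$ and $U\le1-\varepsilon^2$. At $t=0$ this pair equals $(0,1)$ outside $B_{R_2}$, where $R_2=(R_1+L)/\varepsilon$. It therefore lies below any state with
$$u\ge1-\varepsilon^2\quad\text{and}\quad v=0\qquad\text{on }B_{R_2}.\tag{15}$$

**Step 2. Reaching (15).** Use, uniformly in space, a strategy bounded by $M$ that wins for the ODE from $(p,q)$. After the ODE extinction time, use $a=M$.

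The resulting homogeneous solution $(p(t),q(t))$ of (1) has $q(t)=0$ eventually and $p(t)\to1$. Fix $T$ such that $q(t)=0$, $p(t)\ge1-\varepsilon^2/2$ and $a=M$ on $[T-1,T]$.

Apply (2) to this solution and $(u,v)$. Test with $\zeta(x/R)e^{-\langle x\rangle}$, where $\zeta$ is a cutoff supported in $B_1$ and equal to $1$ on $B_{1/2}$. For $t\le T$ this gives
$$\int_{B_{R/2}}\big[(p(t)-u)_++(v-q(t))_+\big]e^{-\langle x\rangle}dx\le C_TR^ne^{-R/2}.$$
By interior Hölder estimates, the bracket tends to zero uniformly on $B_{R_2+1}\times[T-1,T]$ as $R\to\infty$. The convergence is uniform in $\Omega$ and in the data. For large $R$, Lemma 3(i) gives (15) at time $T$.

Restart the clock at $T$ and use (14). If $\Omega=\mathbb R^n$, take $s>0$. Then $v=0$ on $\{\xi\le0\}$, a ball that expands at speed $\varepsilon s$.

**Step 3. Bounded habitats.** Take $s=0$, and let $B$ be the ball $\{\xi<2\ell\}$. The barrier gives $u\ge1-2b$ and $v\le b$ on $\overline B$, and $u\ge1-b$ on $\partial B$. There is no attack outside $B$.

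Let $w\ge1$ solve $-\Delta w=1$ in $\Omega\setminus\overline B$, with $w=1$ on $\partial B$ and the Neumann condition on $\partial\Omega$. Put $\lambda=\min(1,d)/\max w$. Then
$$\phi=b+e^{-\lambda t}w,\qquad\psi=0$$
satisfy (3) in $\Omega\setminus\overline B$. We have $\phi\ge1$ initially, and the order is strict on $\partial B$.

Hence eventually $u\ge1-2b$ and $v\le2b$ throughout $\Omega$. At that time switch to $a=M$. Comparison with the homogeneous solution from $(1-2b,2b)$ gives $v\equiv0$ in finite time. ∎

## 7. Proof of Theorem 4

**(a)** For $\rho\ge1$, [1, Chapter 3] gives $\mathcal V=\{v<Z(u)\}$, where
$$Z(u)=\frac uc\max\big(1,(u/u_\infty)^{\rho-1}\big),\qquad u_\infty=\frac c{c+1}.$$
Since $Z$ is convex and $d=1$, the function $g=Z(u)-v$ satisfies
$$g_t-\Delta g\le h\big(uZ'(u)-\rho v\big)-A\big(cZ'(u)-1\big),$$
where $Z'$ is the left derivative.

Consider a point where $g>0$. If $u\le u_\infty$, then $h>0$ and the right side equals $hg-(\rho-1)vh\le g$. If $u>u_\infty$, then $uZ'=\rho Z$ and $cZ'\ge1$, so the right side is at most $\rho g$.

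By Kato's inequality, $g\le0$ is preserved. Hence $u\le cv$ and $v_t\ge\Delta v-(\rho+ca)v$, which gives $v>0$.

**(b)** The case $a=0$ follows from the strong maximum principle, so let $b=ca>0$. We construct a stationary upper pair $(\bar u,\underline v)$ of one variable $x$. It has $\underline v=0$ for $x\le0$, $\underline v>0$ for $x>0$, and $\bar u=1$ for $x\le-2$. Comparison with $x=x_1-2$ then proves the claim.

For $x>0$ we need
$$\bar u''\le(b-h)\bar u,\qquad d\underline v''+\rho\underline vh\ge(b/c)\,\bar u.\tag{16}$$
At $x=0$, $\bar u$ will be $C^1$ and $\underline v$ will have at most a convex corner, which has the right sign.

*Case $b\ge16$.* Put $\mu=\sqrt{b-1}$ and $x_b=\arcsin b^{-1/2}$. Let
$$\bar u=b^{-1/2}e^{-\mu x}\ \ (x\ge0),\qquad\bar u=\sin\min(x_b-x,\pi/2)\ \ (x\le0).$$
This function is $C^1$. It satisfies the first inequality in (16), and $\bar u''+\bar u(1-\bar u)\le0$ for $x<0$.

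For $x>0$ let $\underline v=W-Y$, where
$$W=\frac14\sin\min\Big(\frac x2\sqrt{\frac\rho d},\ \frac\pi2\Big),\qquad Y=\frac{\sqrt b}{cd\mu^2}(1-e^{-\mu x})\le\frac2{cd}\min(x,1).$$
For $c$ large, independently of $b$, we have $Y\le W/2$. Then $h\ge\frac12$, so $\rho\underline vh\ge\rho W/4\ge-dW''$. Since $-dY''=(b/c)\bar u$, the second inequality follows.

*Case $0<b<16$.* Put $z=\sqrt{\theta b}\,x$ and $G=\operatorname{sech}z$. Let $0\le\zeta(z)\le1$ be smooth, equal to $0$ near $z=0$ and to $1$ for $z\ge\frac12$. Take $(\bar u,\underline v)=(1,0)$ for $x\le0$, and
$$\underline v=1-G,\qquad\bar u=G\,(1-b\zeta/32)\qquad\text{for }x>0 .$$
Then $h=b\zeta G/32$. For small $\theta$, we get $\bar u''\le C\theta bG\le bG/4\le(b-h)\bar u$. Also
$$d\underline v''+\rho\underline vh=bG\Big[d\theta(2G^2-1)+\frac{\rho\zeta(1-G)}{32}\Big].$$
The bracket is at least $d\theta/2$ for $z\le\frac12$. It is at least $\rho(1-\operatorname{sech}\frac12)/32-d\theta$ for $z\ge\frac12$. So for a fixed small $\theta$ it has a positive lower bound independent of $b$. Since $\bar u\le G$, (16) holds for all large $c$. ∎
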